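\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\eps}{\varepsilon}

\title{Straight-Line Drawings of Asymptotically Optimal Height\\ via Orderly Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em height} of a planar straight-line drawing is the number of horizontal lines that carry its nodes. Using {\em orderly spanning trees}, we show that every $n$-node planar graph has such a drawing of height $n/3+o(n)$. Nested triangles require height $\floor{n/3}$, so this determines the worst-case height asymptotically. The best previous bound for all planar graphs was $2n/3+O(1)$. The bound $4n/9+o(n)$ was known for planar 3-trees and, with bends, for graphs of maximum degree $o(n)$.
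\end{abstract}

\section{Introduction}
A {\em straight-line drawing} of a planar graph represents the nodes by distinct points and the edges by non-crossing line segments. Its {\em height} is the number of horizontal lines that contain a node. Height measures how many rows a layout needs, and it is among the most studied parameters of compact drawings; see the survey~\cite{DF14}. How large must it be, in the worst case, for an $n$-node planar graph?

The grid drawings of de Fraysseix, Pach, and Pollack~\cite{FPP90} and of Schnyder~\cite{Sch90} have height less than $n$. Chrobak and Nakano~\cite{CN98} lowered this to $2n/3+O(1)$. Their bound is optimal when the exterior face is prescribed, because $n/3$ nested triangles need $2n/3$ lines~\cite{DLT84}. A planar graph, however, comes with no exterior face. If we may choose one, the same example only forces height about $n/3$, as observed by Frati and Patrignani~\cite{FP07}.

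Later work narrowed this factor-two gap in special cases. Hossain, Mondal, Rahman, and Salma~\cite{HMRS13} drew planar 3-trees with height $n/2+O(1)$. Durocher and Mondal~\cite{DM17} improved that to $4n/9+O(1)$. They also used separators to obtain height $4n/9+o(n)$ for graphs of maximum degree $o(n)$, provided that edges may bend. To our knowledge, no constant below $2/3$ was known for all planar graphs.

We close the gap: height $n/3+o(n)$ always suffices, without bends and without any restriction on degrees. The proof has two ingredients.
\begin{itemize}
\item The first is the idea behind the floor-plans of Liao, Lu, and Yen~\cite{LLY03}: take an orderly spanning tree with few leaves~\cite{CLL05}, spend one grid line per leaf, and stretch the result where more room is needed. (Related counts appear in~\cite{CN98,ZH05}.) The root of the tree plays no part in this assignment of lines. Hence the $m$ nodes inside a triangle can be replaced by the requirement that one edge of the triangle span about $2m/3$ lines.

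\item The second is a way to satisfy such requirements in half of their total. Drawing two halves of a graph next to each other is the approach of~\cite{FP07,DM17}, but a separator need not split the graph evenly. We instead contract edges one at a time, so that each contraction removes twice as much requirement as it costs in height.
\end{itemize}

Section~\ref{sec:tree} recalls orderly spanning trees and reduces the problem to assigning levels to nodes. Section~\ref{sec:alg} gives the construction and proves it correct. Section~\ref{sec:lower} records the matching lower bound, and Section~\ref{sec:end} lists what remains open.

\section{Orderly spanning trees and levelings}
\label{sec:tree}
A {\em triangulation} is a simple maximal planar graph with at least three nodes, embedded in the sphere. The {\em apexes} of an edge are the third nodes of its two faces. Each of the two sides of a 3-cycle is a {\em region}. The nodes and edges of the 3-cycle are the {\em corners} and {\em borders} of the region. By the nodes and edges {\em of} a region we mean those strictly inside it. A 3-cycle with nodes on both sides is a {\em separating triangle}. We use four standard facts about triangulations.
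\begin{description}
\item[(F1)] The nodes of a nonempty region induce a connected graph, and each corner has a neighbor among them.
\item[(F2)] A minimal node set separating two connected subgraphs induces a cycle, and the two subgraphs lie on opposite sides of it.
\item[(F3)] Contracting an edge whose ends have exactly two common neighbors yields a triangulation.
\item[(F4)] For each face $abw$ there is a {\em canonical ordering}~\cite{FPP90} of the nodes. It starts with $a,b$ and ends with $w$, its third node is the other apex of $ab$, and each node except $a$ and $w$ has an earlier and a later neighbor.
\end{description}

A {\em core} of a triangulation $H$ is a subgraph that is a triangulation with at least four nodes and no separating triangle. A core is either $K_4$ or 4-connected, so it never has nodes on both sides of a 3-cycle of $H$. Its faces are regions of $H$.

Suppose that the nodes and edges of $H$ have nonnegative weights, and let $L\subseteq H$ be a triangulation with at least four nodes. Cutting $L$ along its separating triangles gives a tree of cores. Direct each tree edge towards the heavier side of its triangle, and take a sink. We call it a {\em central core of $L$}. Each of its faces is a face of $L$ or the lighter side of a separating triangle of $L$.

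Now designate an exterior face of an $n$-node triangulation. Let $T$ be a spanning tree rooted at an exterior node, with counterclockwise preorder $v_1,\ldots,v_n$. Two nodes are {\em unrelated} if neither is an ancestor of the other. The tree is {\em orderly} if, counterclockwise around each node, we see its parent, its earlier unrelated neighbors, its children, and its later unrelated neighbors.

\begin{lemma}[see~\cite{CLL05,LLY03}]
\label{lem:orderly}
Each exterior node is the root of an orderly spanning tree in which $v_2$ and $v_n$ are the other two exterior nodes and each of $v_3,\ldots,v_{n-1}$ has an earlier and a later unrelated neighbor. These three trees can be chosen so that one has at most $\floor{(2n+1)/3}$ leaves.
\end{lemma}

We shall assign an integer {\em level} $y(v)$ to each node $v$. A node is {\em balanced} if it has a strictly lower and a strictly higher neighbor. The {\em gap} of an edge $uv$ is $|y(u)-y(v)|$. An assignment is a {\em leveling} if it has a unique lowest and a unique highest node, these two {\em poles} are adjacent, and all other nodes are balanced. The gap between the poles is the {\em span}.

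\begin{lemma}
\label{lem:leaf}
Let $R$ be a region with $m$ nodes, and let $ab$ be a border of $R$. For some $\ell\le m+1$, we can put $a$ at level $0$, $b$ at level $\ell$, and the nodes of $R$ strictly in between, so that they are balanced without using the third corner. For at least one border, called the {\em good border}, we can take $\ell\le(2m+4)/3$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:orderly} to the triangulation formed by $R$ and its corners, with the third corner as root. For each other node $v$, let $y(v)$ be the number of leaves preceding $v$ in preorder. If $u$ precedes $v$ and is unrelated to it, then $y(u)<y(v)$. Thus the nodes of $R$ are balanced. Moreover, $y(v_2)=0$, and the level of the last node is one less than the number of leaves. That number is always at most $m+2$, and for some root it is at most $(2m+7)/3$. Reverse the levels if necessary.
\end{proof}

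The next lemma is known in various forms~\cite{Bie14,CGT96,PT04}.

\begin{lemma}
\label{lem:draw}
A triangulation with a leveling of span $h$ has a straight-line drawing of height at most $h+1$.
\end{lemma}
\begin{proof}
Take a face containing both poles as the exterior face. Place its nodes at three non-collinear points whose ordinates are their levels. Each interior node $v$ is balanced, so $y(v)$ is a convex combination of the levels of all its neighbors with positive coefficients. Require the position of $v$ to be the same combination of their positions. By Floater's theorem~\cite{Flo03}, such a linear system has a unique solution, and that solution is a planar straight-line drawing. By uniqueness, its ordinates are the levels.
\end{proof}

\section{Our drawing algorithm}
\label{sec:alg}
The main result is the following.

\begin{theorem}
\label{thm:main}
Every $n$-node planar graph has a straight-line drawing of height at most $n/3+o(n)$.
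\end{theorem}

After adding edges, we may assume that the graph is a triangulation $G$. Fix $0<\eps\le1/3$ and let $n$ be large. Constants in $O(\cdot)$ may depend on $\eps$. In outline, the construction is as follows.

\medskip
\noindent{\bf Algorithm} {\sc Flatten}$(G,\eps)$
\begin{description}
\item[Step 1.] Contract a few edges, so that the graph has a core with at most $\eps n$ nodes, none of whose faces holds much more than half of the graph.
\item[Step 2.] Replace the content of each face of this core by a demand on its good border. For the third heaviest face, leave the choice of border open.
\item[Step 3.] Find a leveling of the core that meets the demands and whose span is about half of their sum.
\item[Step 4.] Fill the faces, undo Step 1, and apply Lemma~\ref{lem:draw}.
\end{description}

We first define demands. Let $\theta\ge0$ be an integer parameter. A {\em demand} on an edge $uv$ is an integer $\delta(uv)\ge0$. It is {\em met} if
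\begin{enumerate}
\item the gap of $uv$ is at least $\delta(uv)$, and
\item between $y(u)$ and $y(v)$ there is an interval of length $\min\{\delta(uv),\theta\}$ with no apex of $uv$ in its interior.
\end{enumerate}
All intervals have integer ends. Since there are only two apexes, the second condition is automatic if the gap is at least $3\theta$. In particular, it is void for $\theta=0$.

To {\em stretch} by $g$ is to raise a set $U$ of nodes by $g$ levels, where no node outside $U$ is higher than a node in $U$. Stretching keeps balanced nodes balanced and met demands met. It also creates an interval of length $g$ with no node in its interior. Hence it meets every demand of at most $g$ on an edge with exactly one end in $U$. Several demands can therefore be met by increasing the span by their sum, or by their maximum if one set $U$ serves them all.

Given levels for the corners of a region, to {\em fill} it is to give its nodes levels strictly between the lowest and highest corner, so that these nodes are balanced and the demands on its edges are met.

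\begin{lemma}
\label{lem:fill}
Let $R$ be a region with $m$ nodes. Suppose that the demands on its edges have sum $d$ and are each at most $\rho$.
\begin{enumerate}
\item Let $a,b,w$ be the corners, and let $a$ and $b$ have $k$ common neighbors in $R$. Then $R$ can be filled within any interval of length at least $\floor{2m/3+2k+d}$ that has $a,b$ at or beyond one end and $w$ at or beyond the other.
\item If $\theta=0$, then $R$ can be filled under each of the following conditions.
\begin{enumerate}
\item Between the ends of the good border there is an interval of length at least $2m/3+d+2$ that does not have the third corner in its interior.
\item The good border has gap at least $2m/3+d+2+2\rho$.
\item Some border has gap at least $m+d+1+2\rho$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. Assume $m\ge1$, so that $k\ge1$. Let $w_0=w$, and number the common neighbors $w_1,\ldots,w_k$ so that each triangle $abw_i$ lies inside the preceding one. Let $V_i$ consist of $w_i$ and the nodes inside the quadrilateral $aw_{i-1}bw_i$. These sets partition the nodes of $R$.

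The quadrilateral, its interior, and the edge $ab$ form a triangulation. By (F3), contracting $ab$ to a node $z$ gives a triangulation on $V_i\cup\{z,w_{i-1}\}$. Choose a face $zw_{i-1}x$ of it, and apply Lemma~\ref{lem:leaf} to the good border of the complementary region. This gives $\ell\le(2|V_i|+2)/3$. If the good border is $zw_{i-1}$, raise its upper end by one and put $x$ at level 1. Otherwise it joins $x$ to one of $z,w_{i-1}$, and we put the other one level beyond $x$. In both cases the nodes of $V_i$ are balanced and occupy at most $\ell$ levels strictly between $z$ and $w_{i-1}$.

Put $a,b$ at the bottom, stack $V_k,\ldots,V_1$ above them, and put $w$ on top. All nodes of $R$ are balanced, and the length used is at most $1+(2m+2k)/3\le2m/3+2k$. Stretch for each demand. Moving the corners further outwards does no harm.

Statement 2. Start from the levels of Lemma~\ref{lem:leaf} for the border in question. For (a), treat the third corner as lying at the bottom or at the top, according to its actual position, and stretch for each demand. For (b) and (c), let $w$ be the third corner. Stretch for the edges not incident to $w$, and place the result starting from the lower end of the border. Then raise by $2\rho$ all nodes of $R$ higher than $y(w)-\rho$. Every node of $R$ is now at least $\rho$ levels away from $w$.
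\end{proof}

Steps 1 and 3 use the same operation. Let $ab$ be an edge of a triangulation $H$. For $i=1,2$, let $R_i$ be a region with corners $a,b,w_i$. Suppose that $w_1\ne w_2$, that the two regions are disjoint, and that they contain all other common neighbors of $a$ and $b$. To {\em collapse} $ab$ is to delete the nodes of $R_1$ and $R_2$ and contract $ab$ to a node $z$. By (F3), the result $H'$ is a triangulation.

Let $h_i$ be the length required for $R_i$ in Lemma~\ref{lem:fill}(1), and let $d_i=\max\{\delta(aw_i),\delta(bw_i)\}$. Put $\sigma_i=\min\{d_i,\theta\}$ if $h_i<3\theta$, and $\sigma_i=0$ otherwise. The edge $zw_i$ receives the demand $\max\{d_i,h_i+\sigma_i\}$, and the other edges keep theirs. Thus
\begin{equation}
\label{eq:new}
d_i\le\delta(zw_i)\le d_i+h_i
\qquad\mbox{and}\qquad
\delta(zw_i)\le\max\{d_i,h_i,4\theta\}.
\end{equation}

\begin{lemma}
\label{lem:collapse}
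Each leveling of $H'$ that meets its demands yields a leveling of $H$ that meets its demands and whose span is larger by at most $\delta(ab)+2$. No edge has a smaller gap than its image in $H'$.
\end{lemma}
\begin{proof}
Stretch by one so that $z$ is alone on its level. By symmetry, assume that $w_1$ is higher than $z$. If $z$ is the lower pole, name the nodes so that $a$ is adjacent to the upper pole. Otherwise, name them so that $a$ is adjacent to a lower neighbor of $z$. Put $a$ and $b$ at the level of $z$, and raise $b$ and all higher nodes by $\delta(ab)+1$.

The node $b$ is balanced by $a$ and $w_1$, and $a$ is balanced or is the lower pole. The demand on $ab$ is met. Each other surviving edge, except $aw_i$ and $bw_i$, has the same apexes as its image, so its demand stays met.

It remains to restore $R_i$. Say $w_i$ is above $a$ and $b$; the other case is symmetric. The interval from $b$ to $w_i$ has length at least $\max\{d_i,h_i+\sigma_i\}$. It contains an interval $J$ of length $\sigma_i$ whose interior avoids the apexes of $zw_i$. Fill $R_i$ within the lowest $h_i$ units by Lemma~\ref{lem:fill}(1). Then raise by $\sigma_i$ those nodes of $R_i$ that are above the lower end of $J$. Now no apex of $aw_i$ or $bw_i$ is interior to $J$. If $h_i<3\theta$, this shows that the demands on both edges are met. Otherwise their gaps are at least $3\theta$, and the demands are met as well.
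\end{proof}

The {\em weight} $\phi$ of a region, or of a whole triangulation, is $\alpha$ times its number of nodes plus the sum of the demands on its edges. Step 1 uses $\alpha=2/3$ and $\theta=0$.

\begin{lemma}
\label{lem:coarse}
Starting from $G$ with zero demands, collapses yield a triangulation $H$ with a core $K$ such that the following statements hold.
\begin{enumerate}
\item $K$ has at most $\eps n$ nodes, and each demand in $H$ is $O(\sqrt n)$.
\item $\phi(H)\le2n/3+\eps n$, and each face of $K$ has weight at most $n/3+\eps n$.
\item If $H$ has a leveling of span $h$ that meets its demands, then $G$ has a leveling of span at most $h+\eps n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Begin with $H=G$ and a central core $K$ of $G$. Write $|K|$ for its number of nodes. The {\em cost} of collapsing $ab$ is $\delta(ab)+2$ plus any resulting increase of $\phi(H)$. We proceed in rounds while $|K|>\eps n$. We maintain that the total cost is at most $\eps(n-|K|)$, that all demands are $O(\sqrt n)$, and that Statement 2 holds. Statement 3 then follows from Lemma~\ref{lem:collapse}. A round has three parts.

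\smallskip
{\em Finding a set with a cheap boundary.}
For a node $v$ of $K$, let $\mu(v)$ be the sum of its degree in $H$, the demands on its edges in $H$, and the weights of its faces in $K$. As $\phi(H)\le n$, the values $\mu(v)$ sum to at most $10n$.

Let $\kappa=\eps^2/20$. By the separator theorem~\cite{LT80}, for each $k$ there is a constant $r(k)\ge3$ such that every planar graph with at most $n$ nodes can be split into components of size at most $r(k)$ by removing at most $\kappa n/k$ nodes. Put $k_0=1$ and $k_{i+1}=k_i+20r(k_i)/\kappa$. For some $i\le10/\kappa$, the nodes with $k_i<\mu\le k_{i+1}$ have total $\mu$ at most $\kappa n$. Fix this $i$, and let $r=r(k_i)$.

Let $X$ be the set of nodes with $\mu>k_{i+1}$, so $|X|\le\kappa n/(2r)$. Let $Y$ consist of the nodes with $k_i<\mu\le k_{i+1}$ and a separator, as above, of the graph induced by the nodes with $\mu\le k_i$. Then $Y$ has total $\mu$ at most $2\kappa n$, and each component of $K-X-Y$ has at most $r$ nodes.

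The adjacencies between these components and the nodes of $X\cup Y$ form a planar bipartite graph. Each of its subgraphs has at most twice as many edges as nodes, so it has an orientation with all outdegrees at most two~\cite{Hak65}. Call a neighbor of a component $D$ {\em charged} if its edge is directed towards $D$. All but at most two neighbors of $D$ are charged, and each node is charged for at most two components.

Call $v$ {\em unsafe} if $K$ has a path $v,u_1,\ldots,u_j$ with $1\le j\le r$ such that $u_1,\ldots,u_j$ have degree at most $2r$ in $K$ and $\mu(u_j)>\sqrt n$. There are $O(\sqrt n)$ unsafe nodes. Discard three kinds of components:
\begin{itemize}
\item those with a charged neighbor in $X$, which contain at most $\kappa n$ nodes in total;
\item those with an unsafe charged neighbor, which contain $O(\sqrt n)$ nodes;
\item the other components $D$ whose charged neighbors have total $\mu$ more than $\eps|D|/3$, which contain at most $12\kappa n/\eps$ nodes.
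\end{itemize}
Together with $X\cup Y$, this accounts for at most $(4\kappa+12\kappa/\eps)n+O(\sqrt n)<\eps n$ nodes. Hence some component $D$ remains.

The set $D$ has at most $r$ neighbors. As $K$ is planar and 3-connected, removing them leaves at most $2r$ components, and one of these has more than $r$ nodes. By (F2), some neighbors of $D$ form a chordless cycle $C$ with at least $|D|$ nodes of $K$ on each side.

\smallskip
{\em Shortening the cycle.}
Choose three nodes of $C$ as {\em seeds}, including all uncharged ones. While $C$ has more than three nodes, take an edge $av$ of $C$ such that $a$ is a seed and $v$ is not. No common neighbor of $a$ and $v$ is on $C$. On each side of $C$, the regions having $av$ as a border are nested, and we call the largest a {\em pocket}. Its third corner is in $K$.

Count the nodes of $K$ that lie in the two pockets or in pockets deleted earlier in this round. If there are at least $|D|$, stop. Otherwise collapse $av$ with these two pockets, and let the merged node be a seed. The cycle stays chordless, and the demands on its remaining edges do not change.

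Each collapse raises $\phi(H)$ by at most twice the degree of $v$, by~(\ref{eq:new}). Its cost is thus at most $3\mu(v)$, and the round costs at most $\eps|D|$.

Next we bound the new demands. A deleted pocket has fewer than $r$ nodes of $K$. Each of them has degree at most $2r$ in $K$, since its neighbors lie in deleted pockets, on the original cycle, or at the third corner. By (F1), and because $v$ is not unsafe, each has $\mu\le\sqrt n$. So the pocket contains $O(1)$ faces of $K$, each of weight $O(\sqrt n)$. It also contains $O(1)$ images of edges of $K$, whose demands are at most $\sqrt n$ or were created earlier in this round. Finally, $v$ has degree $O(1)$. By induction over the at most $r$ collapses, every length $h_i$ in this round is $O(\sqrt n)$, with a constant independent of earlier rounds. By~(\ref{eq:new}), all demands remain $O(\sqrt n)$.

\smallskip
{\em Choosing the next core.}
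Let $L$ be the triangulation that remains of $K$, and let $K'$ be a central core of $L$. Each face of $K'$ either is an old face, with unchanged weight, or weighs at most $\phi(H)/2$.

If $C$ has become a triangle, then $K'$ misses one side of $C$. If we stopped earlier, then $K'$ either misses both pockets, or has a node in one of them and so misses the opposite side of $C$. Counting the deleted nodes as well, we get $|K'|\le|K|-|D|$ in every case. Thus the invariants hold for $K'$.
\end{proof}

Step 3 uses $\alpha=4$ and a parameter $\theta\ge1$. With this $\alpha$, the length required in Lemma~\ref{lem:fill}(1) is at most the weight of the region.

Half of the total demand is not always enough: three equal demands on a triangle need two thirds of their sum. To exclude this situation, we protect one heavy face from collapses. A {\em configuration} consists of a triangulation $H$ with demands, a core $K$, a face $\tau$ of $K$, and integers $c\ge4\theta$ and $B$. It has one of two kinds.
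\begin{itemize}
\item In an {\em ordinary} configuration, $c=\phi(\tau)$. We put $\Phi=\phi(H)$.
\item In a {\em special} configuration, a border $pq$ of $\tau$ is distinguished, and $F$ denotes the face of $H$ at $pq$ that lies in $\tau$. We put $\Phi=\phi(H)+c$.
\end{itemize}
We require three conditions.
\begin{description}
\item[(C1)] $\Phi\le2B$, and every edge of $K$ has demand at most $B$.
\item[(C2)] Every face of $K$ has weight at most $c$, and at most two edges of $K$ have demand greater than $c$.
\item[(C3)] In the ordinary kind, some border of $\tau$ has demand at most $B-c$. In the special kind, at least two edges of $K$ have demand at least $c$.
\end{description}
They imply $c\le B$, and in the special kind $3c/2\le B$. A {\em solution} is a leveling of $H$ that meets all demands. In the special kind we also require that $pq$ have gap at least $c$, or that some edge of $F$ have gap at least $3c/2$.

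\begin{lemma}
\label{lem:half}
Every configuration has a solution of span at most $B+9\theta$.
\end{lemma}
\begin{proof}
We use induction on the number of nodes of $H$. In Cases 1--3, $K$ is 4-connected, and $\lambda$ denotes the least demand on an edge of $K$ that is not a border of $\tau$.

\smallskip
Case 1: {\em some edge $e$ of $K$ has $\delta(e)>B-\lambda-2$.}
Take a canonical ordering of $H$ whose first and last nodes are the ends of $e$, and give the nodes consecutive levels. Stretch for every demand other than $\delta(e)$. In the special kind, also stretch $pq$ by $c$.

At least six edges of $K$ join its two lowest nodes to its other nodes. Two of them are neither $e$ nor borders of $\tau$. They can share one stretch, which saves at least $\lambda$. The span is therefore at most $\Phi-\delta(e)-\lambda<B+2$. Raise the upper pole until the span is $B+2$. Since $B\ge\max\{\delta(e),3\theta\}$, the demand on $e$ is met too.

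\smallskip
Case 2: {\em the configuration is ordinary, the borders of $\tau$ have demands $x_1\ge x_2\ge x_3$, and $c+x_2>B-\lambda-2$.}
Let $a,b,w$ be the corners of $\tau$, with $\delta(ab)=x_3$. Remove the nodes of $\tau$. Take a canonical ordering $a,b,\ldots,w$ of what remains, with consecutive levels starting from $0$. Stretch for every demand, always above $b$ except for the edge $ab$.

The edges $aw$, $bw$, and two edges of $K$ at $a$ that are not borders of $\tau$ can share one stretch. This saves at least $x_2+\lambda$, so the span is at most $\Phi-c-x_2-\lambda<B+2$. Raise $w$ to level $B+2$. Since $b$ is at level $x_3+1$, condition (C3) leaves an interval of length at least $c$ between $b$ and $w$. Fill $\tau$ there. The demands on $aw$ and $bw$ stay met because their gaps exceed $3\theta$. The demand on $ab$ stays met because no node lies between $a$ and $b$.

\smallskip
Case 3: {\em $K$ is 4-connected and neither case above applies.}
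Let $e$ be an edge of $K$ with demand $\lambda$ that is not a border of $\tau$. Collapse $e$, using its two faces in $K$ as the regions. Let $L$ be the image of $K$, and put $B'=B-\lambda-2$. By Lemma~\ref{lem:collapse}, it suffices to give the collapsed triangulation a configuration with bound $B'$ whose solutions satisfy the present requirements.

At most one of the two faces at $e$ shares a border with $\tau$, since otherwise an end of $e$ would have degree three in $K$. So in one of these faces both merged edges have demand at least $\lambda$. By~(\ref{eq:new}), merging them lowers $\Phi$ by at least $\lambda$, and the other face does not raise $\Phi$. We also lose $e$ and one node. Hence $\Phi$ drops by at least $2\lambda+4$, and is now at most $2B'$. By~(\ref{eq:new}) and (C2), at most two edges of $L$ have demand greater than $c$.

We check (C3) for $L$. In the ordinary kind, at most one border of $\tau$ has changed. So some border has demand at most $x_2\le B'-c$. In the special kind, suppose that fewer than two edges of $L$ have demand at least $c$. Then $\lambda<c$, and two such edges have merged, so $\Phi$ has dropped by at least $\lambda+c+4$. Choose another edge of $L$ that is not a border of $\tau$, and raise its demand to $c$. This adds at most $c-\lambda$, so still $\Phi\le2B'$. In both kinds $c\le B'$. As Case 1 does not apply, all demands on $L$ are at most $B'$.

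Let $K'$ be a central core of $L$, where in the special kind the edge $pq$ carries an extra weight $c$. Call a face of $K'$ {\em new} if it is not a face of $L$.

Suppose first that every new face weighs less than $c$. Then no new face contains an edge of demand at least $c$, the face $\tau$ of an ordinary configuration, or the edge $pq$ of a special one. We keep $c$ and the kind. In the special kind we let $\tau$ be the face of $K'$ containing $F$. Conditions (C1)--(C3) hold.

Otherwise, let $\tau'$ be a heaviest new face, and let $c'\ge c$ be its weight. Let $x$ be the least demand on its borders. Since $\tau'$ is the lighter side of its triangle, $2c'+3x\le2B'$, and so $x\le B'-c'$. In the special kind we now turn the requirement on $pq$ into a demand. If $pq$ is an edge of $K'$, we replace $\delta(pq)$ by $\max\{\delta(pq),c\}$. If it is not, we add $c$ to $\delta(pq)$. The weights of the faces of $K'$ are as computed, and the total is still at most $2B'$. So the inequality $2c'+3x\le2B'$ also holds for the new demands. Thus $K',\tau',c',B'$ form an ordinary configuration.

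\smallskip
Case 4: {\em $K=K_4$.}
Let $o$ be the node of $K$ that is not a corner of $\tau$. Match the three edges at $o$ with the three faces at $o$, so that each edge borders its face. Raise the demand of each such edge, if necessary, to the weight of its face. Let the six edges $e_1,\ldots,e_6$ now have demands $\delta_1\ge\cdots\ge\delta_6$. Put $I=\phi(\tau)$ in the special kind and $I=0$ in the ordinary kind. Then
\begin{equation}
\label{eq:k4}
\delta_1\le B,\qquad \delta_3\le c,\qquad \delta_1+\cdots+\delta_6+c+I\le2B.
\end{equation}

A {\em layout} orders the four nodes and gives lengths to the three intervals between them. In each subcase we describe two layouts whose spans sum to at most $2B$. We take the shorter one, and raise its top node until the span is $B$. We check that each edge of $K$ then has gap at least its demand. We also check that each face of $K$ has an interval, at least as long as its weight, that separates one corner from the other two. Lengthening the three intervals by $3\theta$ each, and filling the faces by Lemma~\ref{lem:fill}(1), then gives a solution.

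\smallskip
Case 4a: $\delta_1\ge c$. By (C3), this covers the special kind. In the ordinary kind, let $pq$ be any border of $\tau$.

For the first layout, choose $e_0\in\{e_5,e_6\}$ different from $pq$. Put the ends of $e_1$ first and last, and make the ends of $e_0$ consecutive at distance $\delta(e_0)$. Each of the other four edges spans one of the two remaining intervals; assign it to such an interval. Give each of these two intervals the largest demand assigned to it, counting the demand of $pq$ as $\max\{\delta(pq),c\}$. If both are shorter than $c$, lengthen one to $c$. Since $\delta_3\le c$, the span is at most $\delta_2+c+\delta_5$. The edge $e_1$ will have gap $B$. Both $e_1$ and $pq$ span an interval of length at least $c$, and each other edge spans an interval at least as long as its demand. This provides for all four faces, and for the requirement of the special kind.

For the second layout, take a perfect matching of $K$ that avoids $e_1$ and $e_2$. Put one of its edges at the bottom and the other at the top, each with length equal to its demand. Separate them by an interval of length $\delta_1$. Every face has corners on both sides of this interval. The span is at most $\delta_1+\delta_3+\delta_4$.

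This layout works unless the configuration is special and $pq$ belongs to the matching. In that event, let $w$ be the third corner of $\tau$, let $F=pqu$, and use the order $p,q,o,w$. The region $\tau$ with its corners has a canonical ordering $p,q,w,\ldots,u$, where $u=w$ if $\tau$ has no nodes. Instead of filling $\tau$, put its nodes above $w$ in this order, and stretch above $w$ for the demands on its edges. This adds at most $I$ to the span. The poles are now $p$ and $u$, so the edge $pu$ of $F$ will have gap at least $B\ge3c/2$.

By~(\ref{eq:k4}), the two spans sum to at most $2B$.

\smallskip
Case 4b: $\delta_1<c$. The configuration is ordinary. Let $s_1\ge s_2\ge s_3$ be the demands on the edges at $o$. Let $a,b,w$ be the corners of $\tau$, where $ab$ is the border of least demand.

The first layout has the order $a,b,o,w$ and the lengths $\delta(ab)$, $\max\{\delta(ao),\delta(bo)\}$, and $\delta(ow)$. Its span is at most $\delta(ab)+s_1+s_2$. The edges and faces at $o$ are provided for. Once $w$ is raised, it lies $B-\delta(ab)\ge c$ above $b$, by (C3). This provides for $aw$, $bw$, and $\tau$.

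The second layout puts the edge of demand $s_3$ at the bottom and the opposite edge $e$ at the top, each with length equal to its demand. It separates them by an interval of length $c$, which provides for all faces and the other four edges. Its span is $s_3+c+\delta(e)$.

Since $\delta(ab)$ is at most the demand on a border of $\tau$ other than $e$, the two spans sum to at most $2B$ by~(\ref{eq:k4}).
\end{proof}

It remains to carry out Step 2 and assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H$ and $K$ from Lemma~\ref{lem:coarse}. Let $\phi$ denote the weights used there, and let $\rho=O(\sqrt n)$ be an integer bound on the demands in $H$. Put $\theta=\ceiling{n^{3/4}}$.

For each face $f$ of $K$, let $g_f=\ceiling{\phi(f)}+2$ if this is at most $\theta$, and let $g_f=\ceiling{\phi(f)}+2+2\rho$ otherwise. There are at most $2\eps n$ faces, and $O(n^{1/4})$ of them are of the second type. Let $F$ be a face with the third largest value. Let $pq$ be its good border, and put $c=\max\{g_F,4\theta\}$. For large $n$ we have $c\ge\phi(F)+2+2\rho$.

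Now regard $K$ as a triangulation by itself, with the demands inherited from $H$. For each face $f\ne F$, raise the demand on its good border to $g_f$ if it is smaller. At most two demands then exceed $c$. If fewer than two are at least $c$, raise one or two others to $c$. When $c=4\theta$, this adds $O(\theta)$. When $c>4\theta$, it is needed only if the two heaviest faces share their good border, and that sharing has already saved at least $c$. Therefore
\[
4|K|+c+\sum_{e\in E(K)}\delta(e)\;\le\;4\eps n+\phi(H)+6\eps n+O(n^{3/4})\;\le\;2n/3+12\eps n .
\]
Each demand is at most $n/3+\eps n+O(\sqrt n)$. So $K$, taken as its own core with $\tau=F$ and $B=\ceiling{n/3+6\eps n}$, is a special configuration. Lemma~\ref{lem:half} gives a solution of span at most $B+9\theta$.

We extend this solution to $H$, where demands are again understood with parameter $0$. Consider a face $f\ne F$. If $g_f\le\theta$, then the met demand on its good border supplies the interval needed in Lemma~\ref{lem:fill}(2a). Otherwise Lemma~\ref{lem:fill}(2b) applies. For $F$, part (2b) applies if $pq$ has gap at least $c$, and part (2c) applies if some border has gap at least $3c/2$.

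Thus $H$ has a leveling of span at most $B+9\theta$ that meets its demands. By Lemmas~\ref{lem:coarse} and~\ref{lem:draw}, $G$ has a straight-line drawing of height at most $B+9\theta+\eps n+1\le n/3+8\eps n$ for all large $n$. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Lower bound on the worst-case height}
\label{sec:lower}
For completeness, we include the known example showing that the constant $1/3$ cannot be lowered.

\begin{lemma}[see~\cite{FP07}]
For each $n\ge3$, some $n$-node planar graph has no straight-line drawing of height less than $\floor{n/3}$.
\end{lemma}
\begin{proof}
Take an $n$-node triangulation containing $k=\floor{n/3}$ disjoint nested triangles. Its embedding in the sphere is unique up to reflection. Whichever face is exterior, at least $\ceiling{k/2}$ of the triangles are therefore nested in the plane. The innermost one needs two lines. Each further triangle needs one line above and one line below those that it encloses. The height is at least $2\ceiling{k/2}\ge k$.
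\end{proof}

\section{Conclusion}
\label{sec:end}
The worst-case height of a straight-line drawing of an $n$-node planar graph is $(1/3+o(1))n$. Freedom to choose the exterior face thus saves asymptotically half of the lines. In our bound, a factor $2/3$ comes from the leaves of orderly spanning trees, and a factor $1/2$ comes from Lemma~\ref{lem:half}.

Two questions remain. Our $o(n)$ term decreases very slowly, because of the choice of scale in Lemma~\ref{lem:coarse}, and we do not know whether height $n/3+O(1)$ always suffices. Also, Lemma~\ref{lem:draw} gives no polynomial bound on the width of a grid drawing, so we obtain no new bound on area. It would be interesting to reach the same height with linear width.

\end{document}
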